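\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sW}{\mathsf W}
\newcommand{\sC}{\mathsf C}
\newcommand{\bg}{\mathbf g}
\newcommand{\br}{\mathbf r}
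\newcommand{\wh}{\widehat}

\title{Singular vector and singular subspace distribution for the matrix denoising model at all signal strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y=S+X$, where $S$ is deterministic of fixed rank, $X$ has i.i.d.\ entries, and the two dimensions are comparable. Assuming only a finite fourth moment, we find the limiting distribution of the overlaps between the leading singular vectors of $Y$ and the singular vectors of $S$. The singular vectors of $S$ are arbitrary. Its singular values may lie below, inside or above the critical window of the BBP transition, and they may diverge or coincide. Above the window, the laws of the overlaps and of the subspace distance are read off from one explicit random power series. Inside and below the window the laws are universal, and are given by a matrix Airy--Green function and by $\chi^2$ variables. The moment assumption cannot be weakened.
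\end{abstract}

\section{Introduction}

Consider the real $M\times n$ matrix
\[
Y=S+X,\qquad S=UDV^*=\sum_{i=1}^r d_iu_iv_i^*,\qquad X=(n^{-1/2}\xi_{ij}).
\]
The signal $S$ is deterministic, $U$ and $V$ have orthonormal columns, and $d_1\ge\dots\ge d_r\ge0$. The $\xi_{ij}$ are independent copies of a centered variable $\xi$ of variance one. Write $Y=\sum_k\sqrt{\mu_k}\,\wh u_k\wh v_k^*$ with $\mu_1\ge\mu_2\ge\cdots$. We study the overlaps $\ip{\wh v_k}{v_j}$ and the sums
\[
R_I=\sum_{i,j\in I}\ip{\wh v_i}{v_j}^2,\qquad I\subset[r]=\{1,\dots,r\}.
\]
The quantity $2(|I|-R_I)$ is the squared Frobenius distance between the projections onto the sample subspace and the true subspace indexed by $I$. Put $y=M/n$ and
\[
d_c=y^{1/4},\qquad\lambda_+=(1+\sqrt y)^2,\qquad p(t)=\frac{(t^2+1)(t^2+y)}{t^2},\qquad a(t)=\frac{t^4-y}{t^2(t^2+1)}.
\]
For distinct fixed signals above $d_c$, the first order limits of $\mu_i$ and $\ip{\wh v_i}{v_i}^2$ are $p(d_i)$ and $a(d_i)$ \cite{BGN,Ding}.

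Bao, Ding and Wang \cite{BDW} found the fluctuations of $\ip{\wh v_i}{v_i}^2$ and $R_{[r]}$ under four hypotheses: $\xi$ has all moments, the $d_i$ exceed $d_c$ by a constant, they are bounded, and they are separated by a constant. We remove the last three hypotheses and reduce the first to $\E\xi^4<\infty$, which is optimal. In particular we treat the critical window $d_i-d_c=O(n^{-1/3})$ for non-Gaussian noise and arbitrary deterministic signal directions.

\subsection{On finite-rank deformation of random matrices}

The transition at $d_c$ is of the type discovered by Baik, Ben Arous and P\'ech\'e \cite{BBP}. For deformed Wigner matrices, Knowles and Yin \cite{KY13,KY14} found the joint law of the outlier eigenvalues, including overlapping ones. Non-universality of outlier eigenvectors was shown in \cite{CDM} for block diagonal deformations.

The most general eigenvector results concern a different model, the spiked covariance matrix. Bloemendal, Knowles, Yau and Yin \cite{BKYY} obtained $\chi^2$ laws for its non-outlier eigenvectors. Bao, Ding, Wang and Wang \cite{BDWW} obtained the law of its outlier eigenvectors, allowing multiple and diverging spikes. Both works assume high moments and keep the relevant spikes outside the critical window by a power of $n$.

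Inside the window, the eigenvalues of real Gaussian models were described by Bloemendal and Vir\'ag \cite{BV}. Bykhovskaya, Gorin and Sodin \cite{BGS} gave another description, for which they introduced the Airy--Green function. Critical eigenvector laws were found by Bao and Wang \cite{BW} for the GUE. Recently Bao, Wang and Zhu \cite{BWZ} found them for the GOE, the GUE and Gaussian $\beta$-ensembles, in terms of Airy--Green functions. These eigenvector results rely on Gaussian structure. Our critical limit is a matrix form of the object in \cite{BGS,BWZ}. To our knowledge, its universality has not been proved before.

\subsection{On singular subspace inference}

For diverging signals, normal approximations are due to Xia \cite{Xia} for singular subspaces with Gaussian noise, and to Fan, Fan, Han and Lv \cite{FFHL} for eigenvectors with generalized Wigner noise. First order results at growing rank appear in \cite{Shmalo}. Tests for $v_i$ and for the span of $V$ were built in \cite{BDW} from the laws of $\ip{\wh v_i}{v_i}^2$ and $R_{[r]}$. Theorem \ref{thm:sub} gives the law of $R_{[r]}$ for all supercritical signals, with no gap condition. Theorem \ref{thm:vec} identifies the gap at which the linear approximation for a single vector fails, and gives the law that replaces it.

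\subsection{Organization}

Section \ref{s:main} contains the results and an outline of the method. Section \ref{s:tools} collects the tools and states a comparison principle, Proposition \ref{pro:comp}. From it we derive the results on outliers in Section \ref{s:out} and those on the edge in Section \ref{s:edge}. The comparison principle is proved in Section \ref{s:comp}.

\section{Main results and methodology}\label{s:main}

\subsection{Main results}

\begin{assum}\label{ass}
The integer $r$ and the law of $\xi$ are fixed, $\E\xi^4<\infty$, and $y$ converges to a limit in $(0,\infty)$. The matrices $U,D,V$ may depend on $n$ in any way.
\end{assum}

This assumption is in force throughout, except in Proposition \ref{pro:opt}. Set $\kappa_3=\E\xi^3$ and $\kappa_4=\E\xi^4-3$. We write $\mathsf X_n\simeq\mathsf Y_n$ if both sequences are tight and $\E f(\mathsf X_n)-\E f(\mathsf Y_n)\to0$ for all bounded continuous $f$. We treat right singular vectors; transposition and rescaling give the left ones.

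An index $i$ is \emph{supercritical} if $n^{1/3}(d_i-d_c)\to\infty$, however slowly. Put
\[
\delta(t)=\min\{|t-d_c|,1\},\qquad\omega_i=\sqrt{n\delta(d_i)}.
\]
Let $Z_m,Z_m',Z_m''$ be $r\times r$ matrices, independent of each other and of $X$. The entries of $Z_m$ are i.i.d.\ $\mathcal N(0,1)$. The matrices $Z_m',Z_m''$ are GOE, with variance $1$ off the diagonal and $2$ on it. For $|t|>d_c$ define
\begin{equation}\label{eq:W}
\begin{aligned}
\sW_{uv}(t)&=U^*XV+\frac{\kappa_3\,U^*\mathbf 1_M\mathbf 1_n^*V}{n^{3/2}t^2}+\frac1{\sqrt n}\sum_{m\ge1}\frac{y^{m/2}}{t^{2m}}Z_m,\\
\sW_{uu}(t)&=\frac{U^*(XX^*-I)U}{t}+\frac1{\sqrt n}\sum_{m\ge2}\frac{y^{(m-1)/2}}{t^{2m-1}}Z_m',\\
\sW_{vv}(t)&=\frac{V^*(X^*X-yI)V}{t}+\frac1{\sqrt n}\sum_{m\ge2}\frac{y^{m/2}}{t^{2m-1}}Z_m''.
\end{aligned}
\end{equation}
Here $\mathbf 1$ denotes an all-one vector, and $*$ always denotes the transpose, without conjugation. Finally set
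\begin{gather*}
\mathsf h=\tfrac12(\sW_{uu}+\sW_{vv}+\sW_{uv}+\sW_{uv}^*),\qquad
\mathsf k=\tfrac12(\sW_{uu}-\sW_{vv}+\sW_{uv}-\sW_{uv}^*),\\
\Delta_i=(a\,\mathsf h_{ii})'(d_i)-\frac{a(d_i)}{d_i}\,\mathsf k_{ii}(d_i).
\end{gather*}

\begin{thm}[Outlier singular vectors]\label{thm:vec}
Let $i$ be supercritical, and let $g$ be the minimum of $d_i-d_c$ and of $|d_i-d_j|$ over $j\ne i$.

(i) Suppose $\omega_ig\to\infty$, and put $s=(d_i^2\omega_i)^{-1}+(ng^2)^{-1}$. Then
\[
\frac{\ip{\wh v_i}{v_i}^2-a(d_i)}{s}\simeq\frac1s\Big(\Delta_i-a(d_i)\sum_{j\ne i}\frac{\mathsf h_{ji}(d_i)^2}{(d_i-d_j)^2}\Big).
\]
Choose the sign so that $\ip{\wh v_i}{v_i}\ge0$. Then, jointly with the above, for all $j\neq i$,
\[
\sqrt n\,(d_i-d_j)\ip{\wh v_i}{v_j}\simeq\sqrt{n\,a(d_i)}\Big(\mathsf h_{ji}(d_i)-\frac{d_i-d_j}{d_i+d_j}\,\mathsf k_{ji}(d_i)\Big).
\]

(ii) Suppose that $\omega_i|d_j-d_i|$ is bounded for $j$ in a set $J$ and diverges for $j\notin J$. The $J\times J$ block $\mathsf M$ of $\omega_i(D-d_i+\mathsf h(d_i))$ is tight. Suppose $\mathsf M\Rightarrow\mathsf M_\infty$. Define $\wh d_k>d_c$ by $p(\wh d_k)=\mu_k$, and let $V_J=(v_j)_{j\in J}$. Then the matrix-valued measure
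\[
a(d_i)^{-1}\sum_{k\in J}V_J^*\wh v_k\wh v_k^*V_J\;\delta_{\omega_i(\wh d_k-d_i)}
\]
converges in distribution to the spectral measure of $\mathsf M_\infty$. Suppose also that the spectrum of $\mathsf M_\infty$ is almost surely simple, which is automatic if $d_i$ is bounded. Let $(\phi_k)_{k\in J}$ be its unit eigenvectors, in decreasing order of the eigenvalues. Then $\ip{\wh v_k}{v_j}^2/a(d_i)\Rightarrow\phi_k(j)^2$, jointly for $k,j\in J$.
\end{thm}

\begin{rem}
Drop the index $i$ and put $\tau_m=a'(d)-2ma(d)/d$ and $\varrho=y/d^4$. Differentiating \eqref{eq:W} gives
\begin{align*}
\Delta={}&\tau_0\,u^*Xv+\frac{\tau_1}{2d}(\|X^*u\|^2-1)+\frac{\tau_0}{2d}(\|Xv\|^2-y)+\frac{\tau_1\kappa_3\ip{u}{\mathbf 1}\ip{v}{\mathbf 1}}{d^2n^{3/2}}+\frac{\mathcal N(0,\mathcal V)}{\sqrt n},\\
\mathcal V={}&\Big(1+\frac y{2d^2}\Big)\sum_{m\ge1}\varrho^m\tau_m^2+\frac{d^2}{2y}\sum_{m\ge2}\varrho^m\tau_m^2,
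\end{align*}
where the Gaussian variable is independent of $X$. In the notation of \cite{BDW}, $\tau_0=2\theta(d)$ and $\tau_1=-2\psi(d)$. (The arXiv version of \cite{BDW} prints $-2\theta$ in front of $u^*Xv$. The sign is positive, because adding $\epsilon uv^*$ to $X$ is the same as adding $\epsilon$ to $d$.)
\end{rem}

\begin{rem}
The sum over $j\ne i$ in (i) is negligible if $g\gg d(\delta(d)/n)^{1/4}$. Assume this. If $d-d_c\to0$, then $\mathcal V\sim d_c/(d-d_c)$, and therefore
\[
\sqrt{n(d-d_c)/d_c}\,\big(\ip{\wh v}{v}^2-a(d)\big)\Rightarrow\mathcal N(0,1)
\]
for every noise law and all $u,v$. If $d\to\infty$, then $\sqrt n\,d^2(\ip{\wh v}{v}^2-a(d))\simeq\mathcal N(0,2+\kappa_4\sum_ku(k)^4)$.
\end{rem}

\begin{thm}[Singular subspace]\label{thm:sub}
Let $I\subset[r]$ be a nonempty set of supercritical indices. For $i\in I$, let $g_i$ be the minimum of $d_i-d_c$ and of $|d_i-d_j|$ over $j\notin I$. Suppose $\omega_ig_i\to\infty$ for all $i\in I$, and put $s_I=\sum_{i\in I}\big((d_i^2\omega_i)^{-1}+(ng_i^2)^{-1}\big)$. Then
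\[
\frac1{s_I}\Big(R_I-\sum_{i\in I}a(d_i)\Big)\simeq\frac1{s_I}\sum_{i\in I}\Big(\Delta_i-a(d_i)\sum_{j\notin I}\frac{\mathsf h_{ji}(d_i)^2}{(d_i-d_j)^2}\Big).
\]
If all indices are supercritical and $I=[r]$, the condition on $g_i$ holds automatically.
\end{thm}

We turn to the singular vectors at the edge. Set
\[
\varsigma=\tfrac12n^{-1/3}y^{-1/12}(1+\sqrt y)^{2/3},
\]
and suppose that $(d_j-d_c)/\varsigma\to\theta_j\in[-\infty,\infty]$ for every $j$. Let $r_+$ be the number of $j$ with $\theta_j=+\infty$. Let $\sC$ be the set of $j$ with finite $\theta_j$, and $\Theta=\operatorname{diag}(\theta_j)_{j\in\sC}$. Let $\fa_1>\fa_2>\cdots$ be the Airy$_1$ point process. Let $\bg_k$ be i.i.d.\ standard Gaussian vectors in $\mathbb R^{\sC}$, independent of it. Define
\begin{align}
\fs(\zeta)&=\lim_{K\to\infty}\Big[\sum_k\Big(\frac1{\zeta-\fa_k}-\frac1{\ii K-\fa_k}\Big)-\sqrt{\ii K}\Big]\quad\text{(in probability)},\label{eq:s}\\
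\cA(\zeta)&=\fs(\zeta)I+\sum_k\frac{\bg_k\bg_k^*-I}{\zeta-\fa_k}.\nonumber
\end{align}
We show in Section \ref{s:edge} that these are well-defined meromorphic functions. If $\sC\ne\emptyset$, we also show that the zeros of $\det(\cA+\Theta)$ form a sequence $\zeta_1>\zeta_2>\cdots$ of simple real zeros. Let $\mathsf x_k$ span the kernel of $\cA(\zeta_k)+\Theta$, normalized by $\mathsf x_k^*\cA'(\zeta_k)\mathsf x_k=-1$. If $\sC=\emptyset$, put $\zeta_k=\fa_k$.

\begin{thm}[Critical and subcritical singular vectors]\label{thm:edge}
Jointly for all $j\in[r]$ and any finite set of $k\ge1$,
\begin{align*}
(\mu_{r_++k}-\lambda_+)/(4\varsigma^2)&\Rightarrow\zeta_k,\\
n^{1/3}y^{-1/6}(1+\sqrt y)^{1/3}\ip{\wh v_{r_++k}}{v_j}^2&\Rightarrow\mathsf x_k(j)^2\qquad(j\in\sC),\\
n\,\frac{(d_j^2-\sqrt y)^2}{d_j^2+y}\,\ip{\wh v_{r_++k}}{v_j}^2&\Rightarrow\mathcal Z_{kj}^2\qquad(j\notin\sC).
\end{align*}
The $\mathcal Z_{kj}$ are i.i.d.\ $\mathcal N(0,1)$ and independent of $(\zeta_k,\mathsf x_k)_{k\ge1}$.
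\end{thm}

Every sequence of signals has a subsequence along which each $\wh v_i$, $i\in[r]$, falls under Theorem \ref{thm:vec}(i), Theorem \ref{thm:vec}(ii) or Theorem \ref{thm:edge}. In this sense the theorems cover all signals of fixed rank. The moment condition is necessary for this.

\begin{pro}\label{pro:opt}
If $\E\xi^4=\infty$, then the left side of the first display in Theorem \ref{thm:vec}(i) is not tight for $r=1$, $d_1=n^3$ and $u_1,v_1$ the first coordinate vectors.
\end{pro}

\begin{rem}
When $d_i\to\infty$, a limit above can be degenerate for special noise. For example, the variance $2+\kappa_4\sum_ku(k)^4$ vanishes for $\xi=\pm1$ and a coordinate vector $u$, and $\mathsf M_\infty$ can have multiple eigenvalues when $\xi$ has atoms. The theorems still hold in these cases, but we do not compute the next order. We also do not treat growing rank or $y\to0,\infty$.
\end{rem}

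\subsection{Proof strategy}

We use the resolvent of the pencil $t+\E H^2/t-H$, where $H$ is the symmetrization of $X$. In the variable $t$ the outliers sit at the $d_i$, and the resolvent is close to $t^{-1}I$. Its Taylor coefficients at infinity are the matrix polynomials related to non-backtracking walks, as in \cite{FS}. This explains the form of \eqref{eq:W}.

The main step is one comparison with Gaussian noise that holds on all scales of $t-d_c$ at once. It says that the characteristic function of a linear functional of the resolvent changes by an explicit factor, which sees only the first three Taylor coefficients. In the critical window this factor tends to one.

The proof uses interpolation and a cumulant expansion \cite{LP}. Entries that meet large coordinates of the signal are treated separately, as in \cite{KY13,BDW}, and very large entries are removed in the spirit of \cite{LY}. With four moments, only an isotropic law with a weak error term is available. We compensate with the optimal $\ell^2$ bound on the columns of the resolvent, which follows from delocalization and rigidity. Removing the large entries then requires a truncation level above $n^{-1/9}$, while the cubic terms require one below $n^{-1/12}$. We truncate at $n^{-1/10}$.

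For Gaussian noise we use rotation invariance, and a loop equation in the manner of \cite{BMP} that avoids any loss of a factor $n^\epsilon$. The contour argument for groups of outliers follows \cite{BKYY}. Passing to the edge limit through Nevanlinna functions follows \cite{AW,BGS}.

\section{Technical tools and Green function representations}\label{s:tools}

\subsection{Basic notions}

Constants $c,C>0$ may change from line to line. An event holds \emph{with high probability} if its probability is at least $1-n^{-K}$ for every $K$ and all large $n$. We write $A\prec B$ if, for every $\epsilon>0$, $|A|\le n^\epsilon B$ with high probability. The bracket $\ip\cdot\cdot$ is bilinear. It suffices to prove each theorem along a further subsequence of any given subsequence, so we pass to subsequences freely.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $XX^*$, and put
\[
H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad\Sigma=I_M\oplus yI_n,\qquad\cR(t)=(t+\Sigma/t-H)^{-1},\qquad\Xi(t)=\cR(t)-t^{-1}.
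\]
With $\alpha=t+1/t$ and $\beta=t+y/t$ we have $\alpha\beta=p=p(t)$ and
\begin{equation}\label{eq:block}
\cR(t)=\begin{pmatrix}\beta(p-XX^*)^{-1}&(p-XX^*)^{-1}X\\X^*(p-XX^*)^{-1}&\alpha(p-X^*X)^{-1}\end{pmatrix}.
\end{equation}
Let $\pi_1,\pi_2$ be the Marchenko--Pastur laws of ratio $y$ for $XX^*$ and $X^*X$, and let $s_l(z)=\int(z-x)^{-1}\pi_l(\dd x)$. For $|t|>d_c$ and $t'\neq0$,
\begin{equation}\label{eq:MP}
s_1(p(t))=\frac1{t^2+y},\quad s_2(p(t))=\frac1{t^2+1},\quad p(t)-p(t')=(t^2-t'^2)\Big(1-\frac y{(tt')^2}\Big).
\end{equation}
Thus $t^{-1}I$ is the deterministic approximation of $\cR$. Also $p(t)-\lambda_+=(t^2-d_c^2)^2/t^2$.

\subsection{Isotropic local laws}

Call an $M\times n$ random matrix \emph{regular} if its entries $x_{ij}$ are independent and centered, $\E x_{ij}^2=1/n$, $\E x_{ij}^4\le Cn^{-2}$, and $\max|x_{ij}|\le Cn^{-1/10}$ with high probability. We use the following published results.

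\begin{lem}\label{lem:known}
(i) Let $X$ be regular. There is $c_0>0$ such that the following holds for all fixed $C_0$ and $\epsilon>0$. Uniformly in deterministic unit vectors and in $z=E+\ii\eta$ with $\lambda_+-c_0\le E\le C_0$ and $n^{-1+\epsilon}\le\eta\le1$, the quantities
\[
\ip u{((z-XX^*)^{-1}-s_1(z))u'},\quad\ip v{((z-X^*X)^{-1}-s_2(z))v'},\quad\ip u{(z-XX^*)^{-1}Xv}
\]
are $\prec n^{-1/10}+(n\eta)^{-1/2}$. Moreover $|\lambda_k-\lambda_k^{\rm cl}|\prec k^{-1/3}n^{-2/3}$ for $k\le cn$, where $\pi_1([\lambda^{\rm cl}_k,\infty))=(k-1)/M$.

(ii) Under Assumption \ref{ass}, $n^{2/3}(\lambda_1-\lambda_+)$ is tight.

(iii) For Gaussian $X$, the variables $(\lambda_k-\lambda_+)/(4\varsigma^2)$ converge jointly in distribution to the $\fa_k$. Also, for every $c>0$, the difference
\[
D_n(z)=M^{-1}\Tr(z-XX^*)^{-1}-s_1(z)
\]
is $O_P(1/n)$ uniformly on $|z|\ge\lambda_++c$.
\end{lem}

Part (i) is the anisotropic local law and the rigidity theorem of \cite[Section 3]{Yang}, with both covariance matrices equal to the identity. In that case no condition on the third moment is needed. Part (ii) is from \cite{DY}, and part (iii) is from \cite{RRV,BS}. By a net argument, (i) holds simultaneously for all $z$ and for polynomially many vectors.

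From now on fix
\[
\varepsilon=10^{-3},\qquad\Lambda=n^{-0.099}.
\]
A large constant $C_*$ is chosen in the next proof, and $C_0=100C_*^2$. Call $t$ \emph{admissible} if it satisfies both of the following conditions.
\begin{itemize}
\item Either $|t|=C_*$, or else $\operatorname{Re}t>0$, $|t|>d_c$ and $p(t)\in[\lambda_+-c_0,C_0]+\ii[-1,1]$.
\item $\delta(t)\ge cn^{-1/3}$ and $|\operatorname{Im}p(t)|\ge n^{-\varepsilon}\delta(t)^2$, where $c>0$ is any fixed constant.
\end{itemize}
For such $t$ we have $|p(t)-\lambda_+|\asymp\delta^2$, where $\delta=\delta(t)$. Hence, for all real $x$ and all $X$,
\begin{equation}\label{eq:dist}
|p(t)-x|\ge cn^{-\varepsilon}(\delta^2+|x-\lambda_+|),\qquad\|\cR(t)\|\le Cn^{2/3+\varepsilon}.
\end{equation}
Let $\mathcal W$ consist of the vectors $(u_j,0)$ and $(0,v_j)$, the coordinate vectors $e_a$ of $\mathbb R^{M+n}$, and the vectors $(\mathbf 1_M/\sqrt M,0)$ and $(0,\mathbf 1_n/\sqrt n)$.

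\begin{lem}\label{lem:good}
Let $X$ be regular. With high probability, for all admissible $t$ and all $w,w'\in\mathcal W$,
\begin{equation}\label{eq:good}
|\ip w{\Xi(t)w'}|\le C\Lambda,\qquad\|\cR(t)w\|^2\le Cn^{3\varepsilon}/\delta(t).
\end{equation}
The second bound also holds on the disc of radius $cn^{-\varepsilon}\delta(t)$ around each admissible $t$.
\end{lem}

\begin{proof}
Away from the circle $|t|=C_*$, the first bound follows from \eqref{eq:block}, \eqref{eq:MP} and Lemma \ref{lem:known}(i). Consider the circle. With high probability $\|X\|\le\sqrt{\lambda_+}+1$. Then $\ip w{\Xi w'}$ is analytic and bounded by $1$ on $\{|t|\ge C_1\}\cup\{\infty\}$, for a constant $C_1$. It is $\prec n^{-1/10}$ on the arc $\{\operatorname{Re}t>0,\ |t|>d_c:\ p(t)\in[C_*^2,4C_*^2]+\ii\}$. Divide $t$ by $C_*$ and let $C_*\to\infty$. The arc tends to $[1,2]$ and the excluded disc shrinks to a point. So the harmonic measure of the arc, seen from $|t|=C_*$, tends to one uniformly. Fix $C_*$ so that it exceeds $0.995$, and apply the two-constants theorem.

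For the second bound, apply Lemma \ref{lem:known}(i) at $z=\lambda_k+\ii n^{-1+\epsilon}$. This shows that the squared overlap of $w$ with the $k$th left or right singular vector of $X$ is $\prec1/n$ for $k\le cn$. By \eqref{eq:dist} and rigidity,
\[
\|\cR(t)w\|^2\prec n^{2\varepsilon}\Big(1+\frac1n\sum_{k\le cn}(\delta^2+|\lambda_k-\lambda_+|)^{-2}\Big)\prec n^{2\varepsilon}/\delta .
\]
Since $|p'|\le C\delta$, the bound \eqref{eq:dist} persists on the discs in the statement, and so does this estimate.
\end{proof}

\subsection{Green function representation}

Let $T$ be symmetric and invertible, let $\cU$ have full column rank, let $\cD$ be real symmetric, and suppose that $\mathbf G=\cU^*T^{-1}\cU$ is invertible. The identities of Woodbury and Sylvester give
\begin{equation}\label{eq:wood}
\cU^*(T-\cU\cD\cU^*)^{-1}\cU=(\mathbf G^{-1}-\cD)^{-1},\qquad\frac{\det(T-\cU\cD\cU^*)}{\det T}=\det\mathbf G\,\det(\mathbf G^{-1}-\cD).
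\end{equation}
If $T$ is positive definite, then $T-\cU\cD\cU^*$ and $\mathbf G^{-1}-\cD$ have the same number of negative eigenvalues. Indeed, both numbers count the eigenvalues of $\mathbf G^{1/2}\cD\mathbf G^{1/2}$ above $1$. We call this the \emph{inertia rule}.

\subsection{The comparison principle}

Let $\varpi_a>0$ be defined by $\varpi_a^2=n^{-1}+\sum_j\big((u_j,0)(a)^2+(0,v_j)(a)^2\big)$, so that $\sum_a\varpi_a^2\le C$. We consider functionals
\begin{equation}\label{eq:L}
\cL(X)=\sqrt n\int\delta(t)^{1/2}\ip w{\Xi(t)w'}\,\dd\nu(t,w,w').
\end{equation}
Here $\nu=\nu_n$ is a deterministic complex measure on admissible $t$ and $w,w'\in\mathcal W$. We require
\[
\int(w(a)^2+w'(a)^2)\,\dd|\nu|\le C\varpi_a^2\quad\text{for all }a,
\]
so that $\nu$ has bounded total variation. This allows the signal vectors, and also normalized traces of the diagonal blocks. We take $\nu$ symmetric in $w,w'$ and invariant under complex conjugation, so that $\cL$ is real. The real and imaginary parts of a general integral \eqref{eq:L} are of this form.

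Below, $i$ ranges over the first $M$ coordinates and $j$ over the last $n$. Define
\begin{gather*}
B_k=\int\delta(t)^{1/2}t^{-k-1}ww'^*\,\dd\nu\quad(k=1,2,3),\\
b_{ij}=2(B_1)_{ij},\qquad c_{ij}=(B_2)_{ii}+(B_2)_{jj},\qquad\mathfrak m=\frac2n\sum_{i,j}(B_3)_{ij}.
\end{gather*}
Since $|(B_k)_{ab}|\le C\varpi_a\varpi_b$, the quantities $\sum b_{ij}^2$, $n^{-1}\sum c_{ij}^2$ and $\mathfrak m$ are bounded. Let
\[
\cB=\{(i,j):\varpi_i,\varpi_j>n^{-1/100}\},\qquad\text{so that}\quad|\cB|\le Cn^{0.04}.
\]
Let $\tilde\xi$ be $\xi$ conditioned on $|\xi|\le n^{2/5}$, then centered and scaled to variance one. Let $X^G$ have i.i.d.\ $\mathcal N(0,1/n)$ entries.

\begin{pro}\label{pro:comp}
We have $\E e^{\ii\cL(X)}=\Phi\,e^{\ii\kappa_3\mathfrak m}\,\E e^{\ii\cL(X^G)}+o(1)$, where
\[
\Phi=\exp\Big(-\frac{\kappa_3}{\sqrt n}\sum_{i,j}b_{ij}c_{ij}-\frac{\kappa_4}{2n}\sum_{i,j}c_{ij}^2\Big)\prod_{(i,j)\in\cB}e^{b_{ij}^2/2}\,\E e^{\ii b_{ij}\tilde\xi}.
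\]
\end{pro}

Note that $\Phi$ is bounded and depends on $\nu$ only through $B_1$ and $B_2$. If $\delta(t)\to0$ uniformly on the support of $\nu$, then $\Phi\to1$ and $\mathfrak m\to0$.

\subsection{An estimate for Gaussian noise}

\begin{lem}\label{lem:loop}
Let $X$ be Gaussian.

(i) If $|\operatorname{Re}z-\lambda_+|\le\operatorname{Im}z\le c$, then $\E|D_n(z)|^2\le C(n\operatorname{Im}z)^{-2}$.

(ii) If $n^{-2/3}\ll\kappa\to0$, then $D_n(\lambda_++\kappa\zeta)=O_P(1/(n\kappa))$, uniformly for $\zeta$ in compact subsets of $\{\operatorname{Re}\zeta>0\}$.
\end{lem}

\begin{proof}
Let $|z-\lambda_+|\le2c$ and $\eta=|\operatorname{Im}z|>0$. Put $\mathcal G=(z-XX^*)^{-1}$, $s=M^{-1}\Tr\mathcal G$ and $P(s)=zs-1-s-ys(zs-1)$. The roots of $P$ are
\[
\frac{z-1+y\pm\sqrt{(z-1+y)^2-4yz}}{2yz}.
\]
One of them is $s_1(z)$, and their distance is $b\asymp|z-\lambda_+|^{1/2}$. Let $e$ be the distance from $s$ to the nearer root. Then $|P(s)|\asymp e(e+b)$ and $|P'(s)|+|\operatorname{Im}(zs)|\le C(e+b)$.

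Gaussian integration by parts in $zs-1=M^{-1}\sum x_{ij}(X^*\mathcal G)_{ji}$, tested against $\overline{P(s)}$, gives
\[
\E|P(s)|^2=\frac1{nM}\E\big[\overline{P(s)}\Tr\mathcal G^2XX^*\big]+\frac2{nM^2}\E\big[\overline{P'(s)}\Tr\mathcal GXX^*\overline{\mathcal G}^2\big].
\]
Since $M^{-1}\sum_k\lambda_k|z-\lambda_k|^{-2}=|\operatorname{Im}(zs)|/\eta$, the Cauchy--Schwarz inequality yields
\[
\E|P(s)|^2\le C(n\eta)^{-2}\,\E(e+b)^2 .
\]
Both $e^2$ and $(e+b)^2$ increase with $e$, so $\E e^2\,\E(e+b)^2\le\E e^2(e+b)^2$. Hence
\begin{equation}\label{eq:loop}
\E e^2\le C(n\eta)^{-2},\qquad\E|P(s)|\le Cb(n\eta)^{-1}+C(n\eta)^{-2}.
\end{equation}
In the sector of (i), the root other than $s_1$ has imaginary part at least $cb$, while $\operatorname{Im}s<0$. So $|s-s_1|\le Ce$, which proves (i).

For (ii), take a circle in $\{\operatorname{Re}\zeta>0\}$, centered on the real axis, that surrounds the compact set and the point $1+\ii$. Let $\zeta',\zeta''$ be its real points. With probability tending to one, $P(s)$ is analytic in $\zeta$ on the closed disc. Apply Cauchy's formula to $(\zeta-\zeta')^2(\zeta-\zeta'')^2P(s)$ and use \eqref{eq:loop}. On any smaller concentric disc this gives $\sup|P(s)|=O_P(\sqrt\kappa/(n\kappa))$. So $\sup e=O_P(1/(n\kappa))=o_P(b)$ there. By (i), the nearer root is $s_1$ at $\zeta=1+\ii$. By continuity it is $s_1$ on the whole smaller disc.
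\end{proof}

\section{Proof of Theorems \ref{thm:vec} and \ref{thm:sub}}\label{s:out}

\subsection{The Green function above the threshold}

Let $\cU$ have the $2r$ columns $2^{-1/2}(u_j,\pm v_j)$, labelled $j^\pm$, and let $\cD$ be diagonal with entries $\pm d_j$. Then $H+\cU\cD\cU^*$ is the symmetrization of $Y$. Put $\cE(t)=t^2\cU^*\Xi(t)\cU$. For large $t$,
\begin{equation}\label{eq:Eexp}
\cE(t)=\cU^*H\cU+t^{-1}\cU^*(H^2-\Sigma)\cU+O(t^{-2}).
\end{equation}
In the basis $(u_j,0),(0,v_j)$ this matrix has blocks $uu$, $uv$ and $vv$. By \eqref{eq:block}, the blocks $uu$ and $vv$ are odd in $t$. Let $\sW$ be the symmetric matrix with blocks \eqref{eq:W} in that basis. Then $\sW_{j^+i^+}=\mathsf h_{ji}$ and $\sW_{j^-i^+}=\mathsf k_{ji}$.

We use the following \emph{charts}, each with $|z|\le1$ and each with a weight $\omega$:
\begin{itemize}
\item $t=C_*/z$, with $\omega=\sqrt n$;
\item $t=d_i+c_1\delta(d_i)z$, with $\omega=\omega_i$, for each supercritical $i$ with $d_i\le4C_*$.
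\end{itemize}
Here $c_1$ is a small constant. By Lemma \ref{lem:known}(ii), with probability tending to one, $\cE$ is analytic in every chart and $\|\cR\|\le n$ there. We work on this event. A \emph{test} is a functional
\[
\cT[F]=\sum_{\rm charts}\omega\sum_{k\ge0}\Tr(\mathsf b_kF_k).
\]
Here $F_k$ is the $k$th Taylor coefficient of $F$ in $z$, and the $\mathsf b_k$ are deterministic real matrices, depending on $n$ and on the chart, with $\|\mathsf b_k\|\le C2^{-k}$.

For supercritical $i$, let $\mathbb B_i$ be the disc $|t-d_i|\le c(d_i-d_c)$. For small $c$ it lies in the part $|z|\le1/3$ of a chart of weight $\omega_i$.

\begin{pro}\label{pro:test}
For any finite family of tests, $(\cT[\cE])_{\cT}\simeq(\cT[\sW])_{\cT}$. Moreover $\sup_{\mathbb B_i}\|\cE\|=O_P(1/\omega_i)$ for every supercritical $i$.
\end{pro}

\begin{proof}
Linear combinations of tests are tests, so it suffices to compare characteristic functions for a single test. We have $\omega^2\E\|\sW(t)\|^2\le C$ in every chart, so $\cT[\sW]$ is tight. Let $\sW^G$ be given by the three Gaussian series in \eqref{eq:W} alone, now started at $m=0$, $m=1$ and $m=1$ respectively. Write the variance of $\cT[\sW^G]$ as $\mathrm v'+\mathrm v''$, where $\mathrm v'$ comes from the coefficients of $t^0$ and $t^{-1}$.

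\emph{Gaussian noise.} The projections of $U$ and $V$ on the singular vectors of $X$ are independent Haar frames, independent of the $\lambda_k$. Realize each as $\Gamma(\Gamma^*\Gamma)^{-1/2}$, where $\Gamma$ is an $M\times r$ or $n\times r$ Gaussian matrix with $\E\Gamma^*\Gamma=I$. Then $\Gamma^*\Gamma=I+O_P(n^{-1/2})$. Omit these normalizing factors for the moment. Given the $\lambda_k$, the test is then a sum of independent Gaussian quadratic forms, one for each singular value, zeros included.

In a chart at distance $\delta$ from $d_c$, their coefficients are $O(\omega/(n\delta^2))=O((n\delta^3)^{-1/2})=o(1)$. By Lemmas \ref{lem:known}(iii) and \ref{lem:loop}(ii), the conditional mean is $O_P(\omega/(n\delta^2))=o_P(1)$. Distinct entries of the blocks, apart from those equal by symmetry, are uncorrelated. For the entries of $\sqrt n\,\cU^*\Xi\cU$ at two points $t,t'$, the conditional covariances are the empirical versions of
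\begin{gather*}
\frac1y\int\Big(\frac{\beta}{p-x}-\frac1t\Big)\Big(\frac{\beta'}{p'-x}-\frac1{t'}\Big)\dd\pi_1=\frac{(tt')^{-3}}{1-y(tt')^{-2}},\qquad
\int\frac{x\,\dd\pi_1}{(p-x)(p'-x)}=\frac{(tt')^{-2}}{1-y(tt')^{-2}},\\
\int\Big(\frac{\alpha}{p-x}-\frac1t\Big)\Big(\frac{\alpha'}{p'-x}-\frac1{t'}\Big)\dd\pi_2=\frac{y(tt')^{-3}}{1-y(tt')^{-2}},
\end{gather*}
for the blocks $uu$, $uv$ and $vv$ respectively. In this display primes denote evaluation at $t'$. The diagonal entries of $uu$ and $vv$ carry a factor $2$. The equalities follow from \eqref{eq:MP} by partial fractions. After multiplication by $(tt')^2$, these are the covariances of $\sqrt n\,\sW^G$.

The error made in replacing the empirical measure by $\pi_l$ consists of values and divided differences of $D_n$ at $p(t)$ and $p(t')$. For charts at distances $\delta\le\delta'$ it is $O_P(1/(n\delta^2\delta'^2))$. This follows directly from the two lemmas if $\delta\ll\delta'$, and from Cauchy's estimate otherwise. Multiplied by the weight $(\delta\delta')^{1/2}$, it tends to zero.

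Lyapunov's theorem now gives $\cT[\cE]\simeq\mathcal N(0,\mathrm v'+\mathrm v'')$. In particular all tests are tight. So the omitted factors change a test by $O_P(n^{-1/2})$.

\emph{General noise.} In each chart, write the test as an integral of $F$ over $|z_0|=3/4$ against a bounded density. With $h(z)=(1-z^4)^{10^4}$, insert
\[
F(z_0)=\frac1{2\pi\ii}\oint_{|z|=1}\frac{h(z)}{h(z_0)}\frac{F(z)}{z-z_0}\,\dd z.
\]
The points of $|z|=1$ that are not admissible lie within $Cn^{-\varepsilon}$ of a zero of $h$. They contribute $O(n^{-8})$. Hence $\cT[\cE]=\cL(X)+O(n^{-8})$ for a functional of the form \eqref{eq:L}. Up to errors of the same order, its matrices $B_k$ are determined by
\[
\sqrt n\Tr(B_kA)=\cT[t^{1-k}\cU^*A\cU]\quad\text{for all symmetric }A.
\]
Let $\cT'[\cE]=\sqrt n\Tr(B_1H+B_2(H^2-\Sigma))$. By \eqref{eq:Eexp}, $\cT'$ is a test in the chart at infinity. It has the same $B_1,B_2$ as $\cT$, it has $B_3=0$, and its Gaussian variance is $\mathrm v'$. Apply Proposition \ref{pro:comp} to both tests:
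\[
\E e^{\ii\cT[\cE]}=\Phi e^{\ii\kappa_3\mathfrak m-(\mathrm v'+\mathrm v'')/2}+o(1)=\E e^{\ii\cT'[\cE]}\,e^{\ii\kappa_3\mathfrak m-\mathrm v''/2}+o(1).
\]
The last main term equals $\E e^{\ii\cT[\sW]}+o(1)$. This proves the first claim.

\emph{The supremum bound.} Let $f_k$ be the Taylor coefficients of one entry of $\omega\cE$ in one chart. For any deterministic signs, which may depend on $n$, the sum $\sum_k\pm2^{-k}f_k$ is a test and is therefore tight. So these sums are tight uniformly in the signs. Take the signs i.i.d.\ and independent of $X$. The Paley--Zygmund inequality then shows that $\sum_k4^{-k}f_k^2$ is tight. Hence so is the supremum of the entry over $|z|\le1/3$.
\end{proof}

For supercritical $i$, the entries of $\omega_i\cE(d_i)$ are tests. So is
\begin{equation}\label{eq:lin}
d_i^2\omega_i\Big((a\,\cE_{i^+i^+})'(d_i)-\frac{a(d_i)}{d_i}\cE_{i^-i^+}(d_i)\Big).
\end{equation}
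For $d_i\le4C_*$ this holds because $a(d_i)\asymp\delta(d_i)$. For larger $d_i$, use that $a'(d)=O(d^{-3})$, that $\dd z/\dd t=-C_*/t^2$, and that $\cE_{i^-i^+}$ is odd and so vanishes at $z=0$.

\subsection{Proof of the theorems}

Put $W=\cE(I+\cE/t)^{-1}$, so that $(\cU^*\cR\cU)^{-1}=t-W$. Put $\mathbf M(t)=t-\cD-W(t)$. On $\mathbb B_i$,
\begin{equation}\label{eq:Wb}
\|W\|=O_P(\omega_i^{-1}),\qquad\|W-\cE\|=O_P(\omega_i^{-2}d_i^{-1}),\qquad|a(t)|\le Ca(d_i)\asymp\omega_i^2/n.
\end{equation}
Apply \eqref{eq:wood}, and \eqref{eq:block} with $Y$ in place of $X$, and note that $p'/\alpha=2a$. For a contour in $\mathbb B_i$ we get
\begin{equation}\label{eq:contour}
\sum_{\wh d_k\text{ inside}}\ip{\wh v_k}{v_j}\ip{\wh v_k}{v_l}=\frac1{2\pi\ii}\oint a(t)\sum_{\sigma,\sigma'\in\{+,-\}}\sigma\sigma'\,(\mathbf M(t)^{-1})_{j^\sigma l^{\sigma'}}\,\dd t.
\end{equation}
By the inertia rule, for real $t\in\mathbb B_i$ the number of $\mu_k>p(t)$ equals the number of negative eigenvalues of $\mathbf M(t)$.

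\begin{proof}[Proof of Theorem \ref{thm:sub}]
Along a subsequence, split the supercritical indices into classes by the relation $|d_i-d_j|=o(d_i-d_c)$. We may assume that every index $j$ outside the class of $i$ satisfies $|d_i-d_j|\ge c(d_i-d_c)$. Fix a class $J$ that meets $I$. Let $d$ and $\omega$ be the values of $d_i$ and $\omega_i$ for one of its members. Put $L=d-d_c$ and $g=\min_{i\in I\cap J}g_i$. Supercriticality gives $(nL^2)^{-1}=o((d^2\omega)^{-1})$. Therefore
\begin{equation}\label{eq:neg}
(nL^2)^{-1}=o(s_I),\qquad(nLg)^{-1}=\big((nL^2)^{-1}(ng^2)^{-1}\big)^{1/2}=o(s_I).
\end{equation}

Take as contour the boundary of the union of the discs of radius $c'g$ around the $d_i$, $i\in I\cap J$, with $c'$ small. On it, $R_0=(t-\cD)^{-1}$ has norm $O(1/g)$, and $\|R_0W\|=O_P(1/(\omega g))=o_P(1)$. Apply the inertia rule at the real points of the contour. It shows that, with probability tending to one, $\wh d_k$ is inside exactly when $k\in I\cap J$. Sum \eqref{eq:contour} over $j=l\in I$ and expand
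\[
\mathbf M^{-1}=R_0+R_0WR_0+R_0WR_0WR_0+O_P(g^{-1}(\omega g)^{-3}).
\]
The remainder contributes $O_P(a(d)(\omega g)^{-3})=o_P(1/(ng^2))$. The first two terms contribute exactly
\[
\sum_{i\in I\cap J}\Big(a(d_i)+(aW_{i^+i^+})'(d_i)-\frac{a(d_i)}{d_i}W_{i^-i^+}(d_i)\Big).
\]

The third term is a finite sum of integrals of $\pm aW_{xz}W_{zx'}/((t-\cD_{xx})(t-\cD_{zz})(t-\cD_{x'x'}))$, with $x,x'\in\{j^+,j^-\}$ and $j\in I$. Each pole is of one of three kinds: inside the contour, at distance at least $cL$ from it, or equal to some $d_l$ with $l\in J\setminus I$. Only $\cD_{zz}$ can be of the third kind.

If there is no pole of the third kind, move the contour to a circle of radius $cL$ around $d$. The integral is then $O_P(1/(nL^2))$. Suppose instead that $z=l^+$ with $l\in J\setminus I$. If $x=x'=j^+$ with $j\in I\cap J$, then by Cauchy's estimate the residue is
\[
-a(d_j)\frac{W_{l^+j^+}(d_j)^2}{(d_j-d_l)^2}+O_P\Big(\frac1{nLg}\Big).
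\]
In all other cases there is at most one pole inside, it is simple, and its residue is $O_P(1/(nLg))$.

By \eqref{eq:neg}, all these errors are $o_P(s_I)$. So are the terms with $j\notin I\cup J$ in the formula of the theorem. By \eqref{eq:Wb} and Cauchy's estimate, replacing $W$ by $\cE$ also costs $o_P(s_I)$. Now sum over the classes. Up to $o_P(1)$, the left side of the theorem equals its right side with $\cE$ in place of $\sW$. That expression is a polynomial, with bounded deterministic coefficients, in the tests \eqref{eq:lin} and $\omega_i\cE_{j^+i^+}(d_i)$. Proposition \ref{pro:test} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
The first formula in (i) is Theorem \ref{thm:sub} with $I=\{i\}$. It implies $\ip{\wh v_i}{v_i}^2/a(d_i)\to1$ in probability. Use the same contour in \eqref{eq:contour} with $l=i$ and $j\ne i$. In the rows $j^\pm$, the entries of $R_0$ are $O(1/|d_i-d_j|)$. Expanding to first order gives
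\[
\ip{\wh v_i}{v_j}\ip{\wh v_i}{v_i}=a(d_i)\Big(\frac{W_{j^+i^+}(d_i)}{d_i-d_j}-\frac{W_{j^-i^+}(d_i)}{d_i+d_j}+O_P\Big(\frac1{\omega_i^2g|d_i-d_j|}\Big)\Big).
\]
The second formula and the joint statement now follow from Proposition \ref{pro:test}.

For (ii), put $t=d_i+\zeta/\omega_i$ with $\zeta$ bounded. Since $\omega_i(d_i-d_c)\to\infty$, we have $a(t)/a(d_i)\to1$ and $\omega_iW(t)=\omega_i\cE(d_i)+o_P(1)$ uniformly. By Proposition \ref{pro:test} and Skorokhod's theorem, we may assume that the $J^+$ block of $\omega_i\mathbf M(t)$ converges almost surely to $\zeta-\mathsf M_\infty$. We may also assume that its remaining diagonal entries diverge and that all other entries stay bounded. So $(\omega_i\mathbf M)^{-1}\to(\zeta-\mathsf M_\infty)^{-1}\oplus0$ away from the spectrum of $\mathsf M_\infty$.

By the inertia rule, the numbers $\omega_i(\wh d_k-d_i)$, $k\in J$, converge to the ordered eigenvalues of $\mathsf M_\infty$. Formula \eqref{eq:contour}, on small circles around these eigenvalues, gives the spectral projections. Finally, if $d_i$ is bounded, the $Z_m$ contribute to $\mathsf M$ an independent GOE matrix with variance bounded below. Then $\mathsf M_\infty$ has a density, and so its spectrum is simple.
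\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:opt}]
Here $d=n^3$, $s\sim d^{-2}n^{-1/2}$ and $\|X\|\le\|X\|_F=O_P(\sqrt n)$. First order perturbation theory for $Y^*Y/d^2$ gives
\[
1-\ip{\wh v_1}{v_1}^2=d^{-2}\sum_{j\ge2}X_{1j}^2+O(\|X\|^3d^{-3}).
\]
Also $1-a(d)=d^{-2}+O(d^{-4})$. So $\sqrt n\,d^2(\ip{\wh v_1}{v_1}^2-a(d))=-n^{-1/2}\sum_{j\ge2}(\xi_{1j}^2-1)+o_P(1)$. By the converse of the central limit theorem, this is tight only if $\E\xi^4<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:edge}}\label{s:edge}

In this section $\cU$ has the columns $2^{-1/2}(y^{1/8}u_j,\pm y^{-1/8}v_j)$. With the same $\cD$, the matrix $\wh H=H+\cU\cD\cU^*$ is again the symmetrization of $Y$. Put
\[
\gamma_+=1+\sqrt y,\qquad\ell=\frac{2\varsigma^2}{\gamma_+},\qquad z=\gamma_++\ell\zeta,\qquad\text{so that}\quad\varsigma\ell=\frac{\gamma_+}{4ny^{1/4}}.
\]
Let $\fa_1^n\ge\fa_2^n\ge\cdots$ be all eigenvalues of $H$ in the variable $\zeta$. With $\mathbf G=\cU^*(z-H)^{-1}\cU$, define
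\[
\mathbf A_n(\zeta)=\frac{d_c^2}{\varsigma}\Big(\mathbf G-\frac1{d_c}\Big),\qquad\fs_n(\zeta)=\sum_k\frac1{\zeta-\fa_k^n}-\ell\Big(\frac{2M}{\sqrt y}+\frac{n-M}{\gamma_+}\Big).
\]
Both $-\mathbf A_n$ and $-\fs_n$ are Nevanlinna functions. Extend the $\bg_k$ to $\mathbb R^{2r}$ by
\begin{equation}\label{eq:g}
\bg_k(j^\pm)=(\gamma_{kj}\pm y^{1/4}\gamma_{kj}')/\sqrt{1+\sqrt y},
\end{equation}
where all $\gamma_{kj},\gamma'_{kj}$ are i.i.d.\ $\mathcal N(0,1)$. In limiting objects, $y$ stands for its limit. Put $\mathsf Q=\E\bg_k\bg_k^*$ and
\[
\mathbf A(\zeta)=\fs(\zeta)\mathsf Q+\sum_k\frac{\bg_k\bg_k^*-\mathsf Q}{\zeta-\fa_k}.
\]
We identify $\sC$ with $\{j^+:j\in\sC\}$. Then $\cA$ is the $\sC\times\sC$ block of $\mathbf A$.

\begin{lem}\label{lem:airy}
The functions $\fs$ and $\mathbf A$ are well defined. Along a subsequence there is a coupling such that, almost surely, $\fa_k^n\to\fa_k$ for every $k$, and $\mathbf A_n\to\mathbf A$ locally uniformly on $\mathbb C\setminus\{\fa_k\}$.
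\end{lem}

\begin{proof}
First let $X$ be Gaussian. We have $\Tr(z-H)^{-1}=2z\Tr(z^2-XX^*)^{-1}+(n-M)/z$. If $p(t)=z^2$, then $t-d_c\sim\varsigma\sqrt\zeta$. So \eqref{eq:MP} gives
\[
\fs_n(\zeta)=-\sqrt\zeta+2M\ell zD_n(z^2)+o(1),\qquad\operatorname{Im}\zeta>0.
\]
By Lemma \ref{lem:loop}(i), $\limsup_n\E|\fs_n(\ii K)+\sqrt{\ii K}|^2\le C/K^2$ for every $K>0$. Hence $\fs_n$ is tight as an analytic function on the upper half-plane.

Let $\fs$ be any limit, taken jointly with the limits $\fa_k$ from Lemma \ref{lem:known}(iii). The Nevanlinna measure of $-\fs$ is $\sum_k\delta_{\fa_k}$. In particular $\sum_k(1+\fa_k^2)^{-1}<\infty$. Since $\fs(\ii K)+\sqrt{\ii K}\to0$ in probability, the Nevanlinna representation has no linear term, and its constant is the one in \eqref{eq:s}. This proves that the limit \eqref{eq:s} exists and that $\fs_n\Rightarrow\fs$. Taking imaginary parts also gives, for every $L$ and nonreal $\zeta$,
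\begin{equation}\label{eq:tail}
\sum_{k>L}|\zeta-\fa_k^n|^{-2}\Rightarrow\sum_{k>L}|\zeta-\fa_k|^{-2}.
\end{equation}
The series in $\mathbf A$ converges almost surely at $\zeta=\ii$, because its terms are conditionally independent and centered with summable variances. After subtracting this value, it converges absolutely and locally uniformly away from the $\fa_k$.

Realize the Haar frames by Gaussian matrices, as in the proof of Proposition \ref{pro:test}. The normalizing factors change $\mathbf A_n$ by $O_P(n^{-1/2}/\varsigma)=o_P(1)$. Without them, and by the value of $\varsigma\ell$, the residue of $\mathbf A_n$ at a positive eigenvalue is $\bg_k\bg_k^*$ with $\bg_k$ as in \eqref{eq:g}. The conditional mean of $\mathbf A_n$ is $\fs_n\mathsf Q+o_P(1)$. The centered contribution of the other eigenvalues has variance $O(n\ell^2)=o(1)$. Thus
\[
\mathbf A_n(\zeta)=\fs_n(\zeta)\mathsf Q+\sum_{k\le\min(M,n)}\frac{\bg_k\bg_k^*-\mathsf Q}{\zeta-\fa_k^n}+o_P(1).
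\]
The tail of the sum is controlled by \eqref{eq:tail}. So $(\mathbf A_n,\fs_n)\Rightarrow(\mathbf A,\fs)$ jointly at any finitely many nonreal points.

Now let $X$ be general and fix a nonreal $\zeta$. The point $t$ with $p(t)=z^2$, $\operatorname{Re}t>0$ and $|t|>d_c$ is admissible, and $\delta(t)\asymp n^{-1/3}$. Moreover $(z-H)^{-1}=\mathsf S\cR(t)\mathsf S$, where $\mathsf S=(\alpha/z)^{1/2}I_M\oplus(\beta/z)^{1/2}I_n$. Hence real linear combinations of values of $\mathbf A_n$ and $\fs_n$ are functionals \eqref{eq:L} plus deterministic terms. Since $\delta\to0$, Proposition \ref{pro:comp} shows that the finite-dimensional limits are the same as in the Gaussian case.

By Lemma \ref{lem:known}(ii), $\fa_1^n$ is tight. By Skorokhod's theorem we may assume, along a subsequence, that $\fa_1^n$ converges almost surely, and that $\mathbf A_n$ and $\fs_n$ do so on a countable dense set of nonreal points. Convergence of $\fs_n$ implies vague convergence of $\sum_k\delta_{\fa_k^n}$, and so $\fa_k^n\to\fa_k$. On a compact set avoiding the $\fa_k$, we have $\|\mathbf A_n(\zeta)-\mathbf A_n(\ii)\|\le C\|\operatorname{Im}\mathbf A_n(\ii)\|$ for large $n$, since the residues are positive semidefinite. Vitali's theorem completes the proof.
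\end{proof}

\begin{lem}\label{lem:zeros}
Let $\sC\ne\emptyset$. Almost surely, $\cA(\zeta)+\Theta$ is negative definite for large real $\zeta$, and its determinant has a simple pole at every $\fa_k$. The zeros of the determinant are real, simple and infinite in number.
\end{lem}

\begin{proof}
The matrix $\cA$ has residue $\bg_k\bg_k^*$ at $\fa_k$. Its imaginary part is definite off the real axis, so all zeros are real. On the real axis, $\cA'=-\sum_k\bg_k\bg_k^*(\zeta-\fa_k)^{-2}$ is negative definite.

If $\sum_k(1+|\fa_k|)^{-1}$ were finite, then $\fs(\ii K)$ would stay bounded. So this sum diverges, and $\fs(\zeta)\to-\infty$ as $\zeta\to+\infty$. The centered series in $\cA$ tends to zero in probability. By monotonicity, all eigenvalues of $\cA(\zeta)$ tend to $-\infty$ almost surely.

Remove the term $\bg_k\bg_k^*/(\zeta-\fa_k)$ from $\cA+\Theta$ and evaluate at $\fa_k$. The resulting matrix $T$ is independent of $\bg_k$. It is almost surely invertible, since $\det T$ is a nonzero polynomial in any $|\sC|$ of the other vectors. The residue of the determinant is $\bg_k^*\operatorname{adj}(T)\bg_k$, which is almost surely nonzero.

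Next remove the first $l$ rank-one terms from $\cA+\Theta$. Let $m_l$ be the largest dimension of a kernel of the resulting matrix, over real $\zeta\notin\{\fa_k\}$. There are only countably many nontrivial kernels, and almost surely $\bg_l$ is orthogonal to none of them. So restoring the $l$th term lowers the dimension of each of these kernels by one. At all other points it creates a kernel of dimension at most one. Thus $m_{l-1}\le\max(1,m_l-1)$, and since $m_l\le|\sC|$ we get $m_0\le1$. As $\cA'$ is definite, the zeros are simple.

Finally, let $\zeta$ decrease from $+\infty$. The number of positive eigenvalues of $\cA+\Theta$ rises by one at each zero and falls by one at each pole. It stays nonnegative, so there are infinitely many zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Work in the coupling of Lemma \ref{lem:airy}. Write
\[
\mathbf G^{-1}-\cD=-\varsigma\,T_n,\qquad T_n=\mathbf A_n(I+\varsigma\mathbf A_n/d_c)^{-1}+\Theta_n,\qquad\Theta_n=(\cD-d_c)/\varsigma.
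\]
The first summand of $T_n$ converges to $\mathbf A$ locally uniformly off the $\fa_k$. Let $\mathsf N$ be the complement of $\sC$ among the $2r$ labels. The block $\Theta_{n,\sC}$ converges to $\Theta$. The diagonal entries of $\Theta_{n,\mathsf N}$ diverge, and exactly $r_+$ of them tend to $+\infty$.

\emph{Eigenvalues.} For large fixed real $\zeta$, the inertia rule and Lemma \ref{lem:zeros} show that $\wh H$ has exactly $r_+$ eigenvalues above $z$. By \eqref{eq:wood}, on contours avoiding the $\fa_k$ and $\zeta_k$, a constant multiple of $\det(z-\wh H)/\det(z-H)$ converges uniformly to $\det(\cA+\Theta)$. This limit is $1$ if $\sC=\emptyset$. Apply the argument principle. If $\sC\ne\emptyset$, the pole at $\fa_k$ cancels the eigenvalue $\fa_k^n$ of $H$. In both cases, the eigenvalue of $\wh H$ with index $r_++k$ converges to $\zeta_k$ in the variable $\zeta$. Since $2\gamma_+\ell=4\varsigma^2$, this is the first claim.

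\emph{Eigenvectors.} Put $x_k=2^{-1/2}\cU^*(\wh u_{r_++k},\wh v_{r_++k})$. By \eqref{eq:wood}, the residue of $-T_n^{-1}$ at the corresponding eigenvalue is $(\varsigma/\ell)x_kx_k^*$. Let $\mathsf L=I_\sC\oplus\Theta_{n,\mathsf N}$ and $\mathsf B=(\cA+\Theta)^{-1}$. Block inversion gives, uniformly on the same contours,
\[
-\mathsf LT_n^{-1}\mathsf L+(0\oplus\Theta_{n,\mathsf N})\longrightarrow\begin{pmatrix}-\mathsf B&\mathsf B\mathbf A_{\sC\mathsf N}\\\mathbf A_{\mathsf N\sC}\mathsf B&\mathbf A_{\mathsf{NN}}-\mathbf A_{\mathsf N\sC}\mathsf B\mathbf A_{\sC\mathsf N}\end{pmatrix}.
\]
The residue of $-\mathsf B$ at $\zeta_k$ is $\mathsf x_k\mathsf x_k^*$. Integrating around $\zeta_k$, we obtain, up to a sign,
\[
\sqrt{\varsigma/\ell}\;\mathsf Lx_k\to\mathsf y_k,\qquad\mathsf y_k=\begin{cases}(\mathsf x_k,\,-\mathbf A_{\mathsf N\sC}(\zeta_k)\mathsf x_k),&\sC\ne\emptyset,\\ \bg_k,&\sC=\emptyset.\end{cases}
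\]
Now $\ip{\wh v_{r_++k}}{v_j}=y^{1/8}(x_k(j^+)-x_k(j^-))$. For $j\in\sC$, the entry $x_k(j^-)$ is $O(\sqrt{\varsigma\ell})$ and is negligible. Since $y^{1/4}\ell/\varsigma=n^{-1/3}y^{1/6}\gamma_+^{-1/3}$, the second claim follows.

Let $j\notin\sC$ and $\sC\ne\emptyset$. Then $\mathsf Q$ vanishes on $\{j^\pm\}\times\sC$, so
\[
\mathsf y_k(j^\pm)=-\sum_l\bg_l(j^\pm)\varphi_k(l),\qquad\varphi_k(l)=\frac{\ip{\bg_l|_\sC}{\mathsf x_k}}{\zeta_k-\fa_l}.
\]
The sequences $\varphi_k$ are orthonormal. Indeed $\|\varphi_k\|^2=-\mathsf x_k^*\cA'(\zeta_k)\mathsf x_k=1$, and for $k\ne k'$,
\[
\ip{\varphi_k}{\varphi_{k'}}=-\frac{\mathsf x_k^*(\cA(\zeta_k)-\cA(\zeta_{k'}))\mathsf x_{k'}}{\zeta_k-\zeta_{k'}}=0.
\]
They are also independent of the $\bg_l(j^\pm)$ with $j\notin\sC$. Hence, whether or not $\sC$ is empty, the pairs $\mathsf y_k(j^\pm)$ with $j\notin\sC$ are i.i.d.\ with the law \eqref{eq:g}, and are independent of $(\zeta_k,\mathsf x_k)_k$. Write them as $(\gamma\pm y^{1/4}\gamma')/\sqrt{\gamma_+}$. Since $x_k(j^\pm)=\sqrt{\varsigma\ell}\,(\mathsf y_k(j^\pm)+o(1))/(\pm d_j-d_c)$, we get
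\[
\sqrt n\,\ip{\wh v_{r_++k}}{v_j}=\frac{d_j\gamma+\sqrt y\,\gamma'+o(1+d_j)}{d_j^2-\sqrt y}.
\]
This is the third claim.
\end{proof}

\section{Proof of Proposition \ref{pro:comp}}\label{s:comp}

Call the event \eqref{eq:good} the \emph{good event}. We write $\br,\br',\dots$ for vectors of the form $\delta(t)^{1/4}\cR(t)w$, possibly with different $t$ and $w$. Decompose $\br=\mathbf d+\mathbf e$, where $\mathbf d=\delta^{1/4}w/t$ and $\mathbf e=\delta^{1/4}\Xi w$. On the good event, $\|\mathbf e\|_\infty\le C\delta^{1/4}\Lambda$ and $\|\mathbf e\|_2^2\le Cn^{3\varepsilon}\delta^{-1/2}$. Since $\delta\ge cn^{-1/3}$, we obtain
\begin{equation}\label{eq:r}
\|\br\|_2^2\le n^{0.17},\qquad\|\mathbf e\|_3^3\le n^{-0.01},\qquad\Lambda\|\br\|_2\le n^{-0.01},\qquad\|\cR e_a\|_2^2\le n^{0.34}.
\end{equation}
Put
\[
\chi_a=\Big(\int\delta^{1/2}\big(|(\Xi w)(a)|^2+|(\Xi w')(a)|^2\big)\dd|\nu|\Big)^{1/2},\qquad\rho_a=\varpi_a+\chi_a .
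\]
By Minkowski's inequality, on the good event,
\begin{equation}\label{eq:rho}
\|\chi\|_\infty\le C\Lambda,\qquad\|\chi\|_3\le Cn^{-0.003},\qquad\|\rho\|_3\le C,\qquad\|\rho\|_2^2\le Cn^{0.17}.
\end{equation}
Let $\cL^{(k)}$ be the $k$th derivative of $\cL$ in the entry $(i,j)$, and let $E_{ij}=e_ie_j^*+e_je_i^*$. Then
\begin{equation}\label{eq:der}
\cL^{(k)}=k!\sqrt n\int\delta^{1/2}\ip w{(\cR E_{ij})^k\cR w'}\dd\nu .
\end{equation}
On the good event, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:derb}
|\cL'|\le C\sqrt n\rho_i\rho_j,\qquad|\cL^{(k)}|\le C\sqrt n(\rho_i^2+\rho_j^2)\quad(k\le5).
\end{equation}
Off the good event, all these quantities are at most $n^C$ by \eqref{eq:dist}. So for a regular matrix that event is negligible in expectations.

\subsection{Removing the large entries}

Write $\xi_{ij}=(1-\mathsf p_{ij})\xi_{ij}^{\rm s}+\mathsf p_{ij}\xi_{ij}^{\rm l}$ with all variables independent. Here $\xi^{\rm s}$ and $\xi^{\rm l}$ have the law of $\xi$ conditioned on $|\xi|\le n^{2/5}$ and on its complement, and $\mathsf p_{ij}$ is Bernoulli with mean $\PP(|\xi|>n^{2/5})\le Cn^{-8/5}$. Let $X^{\rm s}=(n^{-1/2}\xi^{\rm s}_{ij})$, and let $\tilde X=(n^{-1/2}\tilde\xi_{ij})$ be its standardization. The matrix $\tilde X$ is regular. We claim that
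\begin{equation}\label{eq:trunc}
\cL(X)=\cL(\tilde X)+o_P(1).
\end{equation}

We have $|\E\xi^{\rm s}|\le Cn^{-6/5}$ and $|\operatorname{Var}\xi^{\rm s}-1|\le Cn^{-4/5}$. So $\|X^{\rm s}-\tilde X\|\le Cn^{-0.7}$ with high probability. By \eqref{eq:dist} we may expand the resolvent in this difference. It follows that Lemma \ref{lem:good} holds for $X^{\rm s}$ as well, and that $|\cL(X^{\rm s})-\cL(\tilde X)|\le Cn^{0.5-0.7+0.17}$.

Next, $|X_{ij}-X_{ij}^{\rm s}|\le\mathsf z_{ij}:=2n^{-1/2}\mathsf p_{ij}|\xi_{ij}^{\rm l}|$. The $\mathsf z_{ij}$ are independent of $X^{\rm s}$, and they satisfy $\E\mathsf z_{ij}\le Cn^{-1.7}$ and $\E\mathsf z_{ij}^2\le Cn^{-1.8}$. Let $\mathsf z$ be the diagonal matrix whose entry $\mathsf z_a$ is the sum of the $\mathsf z_{ij}$ in the row or column $a$.

With probability $1-O(n^3n^{-16/5})$, no row or column contains two nonzero $\mathsf z_{ij}$. Also $\max\mathsf z_{ij}=o_P(1)$, because $\E\xi^4<\infty$. Hence $\|\mathsf z\|=o_P(1)$. With probability tending to one, the symmetrization of $X-X^{\rm s}$ equals $\mathsf z^{1/2}\mathsf J\mathsf z^{1/2}$ with $\|\mathsf J\|\le1$.

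Let $\cR$ be the resolvent of $X^{\rm s}$, and condition on $X^{\rm s}$ in its good event. The diagonal part of $\mathsf z^{1/2}\cR\mathsf z^{1/2}$ is $o_P(1)$. The squared Frobenius norm of its off-diagonal part is $F(t)=\sum_{a\ne b}\mathsf z_a\mathsf z_b|\cR_{ab}(t)|^2$, and
\[
\E F(t)\le Cn^{-1.4}\cdot n\cdot n^{0.34}=Cn^{-0.06}.
\]
The function $F$ is subharmonic. Averaging over the discs of Lemma \ref{lem:good} gives
\[
\sup_{t\text{ admissible}}F(t)\le Cn^{2\varepsilon}\int F(t)\,\delta(t)^{-2}\,\dd^2t=O_P(n^{2\varepsilon-0.06}\log n),
\]
where the integral is over the union of these discs. So $\|\mathsf z^{1/2}\cR\mathsf z^{1/2}\|=o_P(1)$ uniformly in $t$. The resolvent of $X$ equals
\[
\cR+\cR\mathsf z^{1/2}\mathsf J\big(I-\mathsf z^{1/2}\cR\mathsf z^{1/2}\mathsf J\big)^{-1}\mathsf z^{1/2}\cR .
\]
Therefore, with probability tending to one, $|\cL(X)-\cL(X^{\rm s})|\le C\sqrt n\sum_a\mathsf z_a\rho_a^2$. The conditional mean of the right side is at most $Cn^{0.5-0.7+0.17}$. This proves \eqref{eq:trunc}.

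The variables $\tilde\xi^4$ are uniformly integrable, and the third and fourth cumulants $\tilde\kappa_3,\tilde\kappa_4$ of $\tilde\xi$ converge to $\kappa_3,\kappa_4$.

\subsection{The entries in $\cB$}

Let $X^0$ be $\tilde X$ with the entries in $\cB$ set to zero. Let $X^1$ be $\tilde X$ with these entries replaced by independent $\mathcal N(0,1/n)$ variables. For both regular matrices $X'=\tilde X$ and $X'=X^1$, we have $\sum_\cB|X'_{ij}|=O_P(n^{0.04-1/2})$. On the good event the entries of $\cR$ are bounded and $\cL'=\sqrt n(b_{ij}+O(\Lambda))$. A resolvent expansion around $X'$ gives
\[
\cL(X')=\cL(X^0)+\sum_\cB b_{ij}\sqrt nX'_{ij}+O_P(n^{0.04}\Lambda+n^{0.08-1/2}).
\]
The matrix $X^0$ is independent of the entries in $\cB$, and $\sum b_{ij}^2\le C$. Hence
\begin{equation}\label{eq:B}
\E e^{\ii\cL(\tilde X)}=\E e^{\ii\cL(X^1)}\prod_\cB e^{b_{ij}^2/2}\,\E e^{\ii b_{ij}\tilde\xi}+o(1).
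\end{equation}

\subsection{A cumulant expansion with four moments}

\begin{lem}\label{lem:cum}
Let $x=\tilde\xi/\sqrt n$ and $1\le K\le C\sqrt n$. Suppose that $|h^{(k)}(x')|\le AK^k(1+K|x'|)^{k+1}$ for $1\le k\le4$ and $|x'|\le3n^{-1/10}$. Then
\[
\E xh(x)=\frac{\E h'(x)}n+\frac{\tilde\kappa_3\E h''(x)}{2n^{3/2}}+\frac{\tilde\kappa_4\E h'''(x)}{6n^2}+O\big(AK^3n^{-2}\phi(K/\sqrt n)\big),
\]
where $\phi(\mu)=\mu+\E\tilde\xi^4\min(1,\mu|\tilde\xi|)$. Moreover $\phi(\mu)\to0$ as $\mu\to0$, uniformly in $n$.
\end{lem}

\begin{proof}
The identity has no error for cubic polynomials. So we may subtract the cubic Taylor polynomial of $h$ at $0$; call the remainder $q$. Put $\zeta=K|x|$. For $\zeta\le1$ use Taylor's theorem, and for $\zeta>1$ use the hypothesis, integrating the bound on $h'$ to bound $q$. This gives
\[
|q|\le CA\min(\zeta^4,\zeta^3),\quad|q'|\le CAK\zeta^3,\quad|q''|\le CAK^2(\zeta^2+\zeta^3),\quad|q'''|\le CAK^3(\zeta+\zeta^4).
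\]
Since $\E\zeta^k\le C(K/\sqrt n)^k$ for $k\le4$, each of the four terms of the identity for $q$ is within the stated error. The last claim is uniform integrability of $\tilde\xi^4$.
\end{proof}

Let $X_s=\sqrt sX^1+\sqrt{1-s}X^G$ with $X^G$ independent of $X^1$. These matrices are regular, uniformly in $s\in[0,1]$. Put $f=e^{\ii\cL}$ and $\varphi(s)=\E f(X_s)$. Then
\[
\varphi'(s)=\frac12\sum_{i,j}\E\Big[\Big(\frac{X^1_{ij}}{\sqrt s}-\frac{X^G_{ij}}{\sqrt{1-s}}\Big)\partial_{ij}f(X_s)\Big].
\]
The terms with $(i,j)\in\cB$ vanish by Gaussian integration by parts.

Fix $(i,j)\notin\cB$, and regard $X_s$ as a function of $x=X_{ij}^1$. A superscript $0$ will denote evaluation at $x=0$. Put
\[
L=\sqrt n\rho_i\rho_j+n^{1/4}(\rho_i+\rho_j),\qquad K=\max(L^0,1).
\]
Suppose the entries of $\cR$ with indices in $\{i,j\}$ are bounded for one value of $x$. A resolvent expansion shows that a change of $x$ by $x'=O(n^{-1/10})$ keeps them bounded, and changes $\rho_i$ and $\rho_j$ by at most $C|x'|(\rho_i+\rho_j)$. So there is an event of high probability, independent of $x$, on which
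\[
K\le Cn^{1/2-0.01},\qquad|\cL^{(k)}(x)|\le C(L^0)^2\quad(2\le k\le5),\qquad|\cL'(x)|\le CL^0(1+K|x|)
\]
for all $|x|\le3n^{-1/10}$. The bound on $K$ uses $(i,j)\notin\cB$. By the chain rule, for $2\le k\le5$,
\[
|\partial_{ij}^kf|\le C(L^0)^2K^{k-2}(1+K|x|)^k .
\]
So Lemma \ref{lem:cum} applies conditionally to $h=\partial_{ij}f$, with $A=C(L^0)^2/K$. Its error is $o(1)\,n^{-2}((L^0)^2+(L^0)^4)$.

The event $|x|\le2n^{-1/2}$ is independent of $L^0$ and has probability at least $3/4$. On it, $L^0\le CL$ with high probability. Hence $\E(L^0)^k\le C\,\E L^k+n^{-10}$ for $k=2,4$. By \eqref{eq:rho}, on the good event,
\[
n^{-2}\sum_{i,j}(L^2+L^4)\le C\big(n^{-1}\|\rho\|_2^4+n^{-1/2}\|\rho\|_2^2+\|\rho\|_4^8+\|\rho\|_4^4\big)\le C.
\]
The errors therefore sum to $o(1)$. The second derivatives cancel against the Gaussian term. Uniformly in $s$, we obtain
\begin{equation}\label{eq:ode}
\varphi'(s)=\sum_{(i,j)\notin\cB}\E\Big[\frac{\sqrt s\,\tilde\kappa_3}{4n^{3/2}}\,\partial_{ij}^3f+\frac{s\,\tilde\kappa_4}{12n^2}\,\partial_{ij}^4f\Big]+o(s^{-1/2}).
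\end{equation}

\subsection{The third and fourth derivatives}

We have
\begin{align*}
\partial^3f&=f\,(\ii\cL'''-3\cL'\cL''-\ii\cL'^3),\\
\partial^4f&=f\,(\ii\cL^{(4)}-4\cL'\cL'''-3\cL''^2-6\ii\cL'^2\cL''+\cL'^4).
\end{align*}
All estimates below hold on the good event of $X_s$.

\emph{Negligible terms.} Off $\cB$ we have $\varpi_i\varpi_j\le Cn^{-0.01}$. Together with \eqref{eq:rho} and \eqref{eq:derb}, this gives
\[
n^{-3/2}\sum_{\cB^c}|\cL'|^3+n^{-2}\sum_{\cB^c}|\cL'|^4\le C\sum_{\cB^c}\rho_i^3\rho_j^3=o(1).
\]
Likewise
\[
n^{-2}\sum_{i,j}\big(|\cL^{(4)}|+|\cL'\cL'''|+|\cL'^2\cL''|\big)\le Cn^{-1/2}\|\rho\|_2^4=o(1).
\]
In the three remaining sums each term is $O(n^{-1/2})$. So we may extend them to all $(i,j)$.

\emph{Main terms.} Replacing every $\cR$ in \eqref{eq:der} by $t^{-1}I$ turns $\cL'$, $\cL''$ and $\cL'''$ into $\sqrt n\,b_{ij}$, $2\sqrt n\,c_{ij}$ and $12\sqrt n(B_3)_{ij}$. We show that this replacement costs $o(1)$ in each sum.

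Let $a$ run over one of the two blocks of coordinates, and let $\cR$ be taken at any admissible $t$. Then
\begin{equation}\label{eq:resum}
\frac1{\sqrt n}\sum_a\br(a)\cR_{aa}=\frac1{t\sqrt n}\sum_a\mathbf d(a)+O(\Lambda)+O(\Lambda\|\br\|_2).
\end{equation}
The first error comes from \eqref{eq:good} for the flat vector of that block. The second comes from the Cauchy--Schwarz inequality. By H\"older's inequality,
\begin{equation}\label{eq:cubic}
\sum_a\br(a)\br'(a)\br''(a)=\sum_a\mathbf d(a)\mathbf d'(a)\mathbf d''(a)+O(n^{-0.003}).
\end{equation}
In both formulas the main term is bounded, and the error is $o(1)$ by \eqref{eq:r}.

Up to the symmetry between $i$ and $j$, the integrand of $\cL'''/\sqrt n$ consists of terms
\[
\br(i)\cR_{ii}\,\br'(j)\cR_{jj},\qquad\br(i)\br'(i)\cR_{jj}\cR_{ij},\qquad\br(i)\br'(j)\cR_{ij}^2 .
\]
In $n^{-1}\sum_{i,j}$, the first factorizes into two sums \eqref{eq:resum}. The other two contribute at most
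\[
Cn^{-1/2}(\|\br\|_2^2+\|\br'\|_2^2)\max_a\|\cR e_a\|_2\le Cn^{-0.16}.
\]
Similarly, the integrand of $\cL'\cL''/n$ consists of terms
\[
\br(i)\br''(i)\br'''(i)\cdot\br'(j)\cR_{jj},\qquad\br(i)\br''(i)\,\br'(j)\br'''(j)\,\cR_{ij}.
\]
In $n^{-1/2}\sum_{i,j}$, the first factorizes into \eqref{eq:cubic} and \eqref{eq:resum}. The second contributes $O(n^{-1/2+0.34})$. Finally,
\[
\Big|\frac{\cL''}{2\sqrt n}-c_{ij}\Big|\le C(\epsilon_i+\epsilon_j),\qquad\epsilon_a=\Lambda\rho_a^2+\chi_a\rho_a,
\]
and $\|\epsilon\|_2=o(1)$ by \eqref{eq:rho}. We conclude that, up to $o(1)$,
\[
\frac1{n^{3/2}}\sum\cL'''=6\mathfrak m,\qquad\frac1{n^{3/2}}\sum\cL'\cL''=\frac2{\sqrt n}\sum b_{ij}c_{ij},\qquad\frac1{n^2}\sum\cL''^2=\frac4n\sum c_{ij}^2 .
\]

\begin{proof}[Proof of Proposition \ref{pro:comp}]
Insert these estimates in \eqref{eq:ode}:
\[
\varphi'(s)=\Big[\frac32\sqrt s\,\kappa_3\Big(\ii\mathfrak m-\frac1{\sqrt n}\sum b_{ij}c_{ij}\Big)-\frac{s\kappa_4}n\sum c_{ij}^2\Big]\varphi(s)+o(s^{-1/2}).
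\]
The coefficient is deterministic and bounded. Integrating over $[0,1]$ gives
\[
\E e^{\ii\cL(X^1)}=\exp\Big(\ii\kappa_3\mathfrak m-\frac{\kappa_3}{\sqrt n}\sum b_{ij}c_{ij}-\frac{\kappa_4}{2n}\sum c_{ij}^2\Big)\E e^{\ii\cL(X^G)}+o(1).
\]
Together with \eqref{eq:trunc} and \eqref{eq:B}, this is the proposition.
\end{proof}

\end{document}
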